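# Profit Maximization without Independence: A Tight 1/e Guarantee for Log-Concave Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who has private production costs and sells multiple items to multiple buyers. The constant-factor guarantees of Cai and Zhao for this problem assume additive costs and values that are independent across items. We show that independence is of no help once costs are more general. With two independent items and one setup cost, no menu of bounded size earns a constant fraction of the optimal profit.

Log-concavity, in contrast, suffices in every dimension. If each buyer's valuation has a log-concave distribution, the seller can earn a $1/e$ fraction of the *first-best* gains from trade, and this constant is tight. Values may be correlated across items and may exhibit complements. For a single buyer, the cost function is arbitrary and the mechanism is a deterministic price list. For any number of buyers, the bound holds up to an arbitrarily small error under any downward-closed constraint, provided there are no economies of scale across buyers. We also obtain $1/(e+1)$ with dominant-strategy posted prices for constrained-additive and XOS buyers, and a tight $1/e^2$ for a broker in two-sided markets.

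All of these guarantees come from one rule: price the options so that each is sold exactly $1/e$ times as often as in the efficient allocation.

## 1 Introduction

How much of the surplus from trade can a seller keep as profit? With one item the answer is classical. If the buyer's value has a log-concave distribution, a posted price earns a $1/e$ fraction of the surplus, whatever the cost [AR03]. The same constant holds for many single-parameter buyers under a downward-closed constraint [DRY15].

With several items, most guarantees rest on independence instead. Cai and Zhao [CZ19] considered a seller with private additive costs and buyers whose values are independent across items. They showed that simple mechanisms approximate the optimal profit within a factor of 11 for one constrained-additive buyer, and within 44 for many matroid-rank buyers.

In practice, values are correlated, items can be complements, and production has setup costs. Arbitrary correlation is known to defeat every menu of bounded size [BCKW15, HN19]. Our first result is that a setup cost does the same, even under independence.

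**Theorem 1.** For every $L$ and $\varepsilon>0$ there is an instance with one additive buyer, two items with independent values, and a known cost $F$ for producing any nonempty bundle, in which every menu of $L$ lotteries earns at most an $\varepsilon$ fraction of the optimal profit.

A theory that allows general costs therefore needs a different assumption. We show that the classical one, log-concavity, works in every dimension with no loss in the constant.

We call a buyer *log-concave* if the vector of his values for the outcomes he can receive has a log-concave distribution. This holds whenever his values are affine functions of a log-concave parameter. Examples include:

- constrained-additive buyers with jointly log-concave item values;
- hypergraph valuations with jointly log-concave weights;
- the logit and probit models of demand.

Our benchmark is GFT, the expected first-best gains from trade. It bounds the profit of every individually rational mechanism.

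**Two pricing rules that fail.** The seller might add the same markup to every product, or she might give each product its own monopoly markup. Neither rule works.

**Example 1.** Let the buyer be unit-demand, and let $E_1,\dots,E_m$ be independent standard exponentials.

(i) Item $j$ has value $2^jE_j$ and cost $2^j j\ln 2$. It has positive surplus with probability $2^{-j}$, and its surplus is then exponential with mean $2^j$. Hence $\mathrm{GFT}\ge m/4$. A common markup $p$ earns at most $\sum_j p2^{-j}e^{-p2^{-j}}=O(1)$.

(ii) Item $j$ has value $E_j$ and cost $0$. Every monopoly price is $1$, so the profit is at most $1$, while $\mathrm{GFT}\ge\ln m$.

Markups must adapt both to the scale of each product and to the substitution between products. We achieve this by choosing quantities and letting the prices adjust.

**Theorem 2.** For one log-concave buyer and any distribution over cost functions, the seller can earn at least $\mathrm{GFT}/e$ by revealing her cost and posting a price for each outcome. No mechanism guarantees a larger fraction.

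For a unit-demand buyer this is item pricing. Lotteries and secrecy about costs are thus worth at most a factor $e$ together. For general distributions, the first can be worth an unbounded factor [BCKW15] and the second a logarithmic factor [CZ19].

Our main result keeps the same constant for any number of buyers.

**Theorem 3.** Let the buyers be independent and log-concave, and let the seller's private cost have no economies of scale across buyers. For every $\varepsilon>0$ there is a Bayesian incentive compatible and interim individually rational mechanism with profit at least $\mathrm{GFT}/e-\varepsilon$. The same holds with GFT replaced by the expected surplus of any allocation rule.

The cost condition is defined in Section 2. It covers arbitrary buyer-specific costs combined with an arbitrary downward-closed constraint, and it cannot be dropped. When costs are zero, the theorem turns any welfare algorithm into a mechanism whose *revenue* is essentially a $1/e$ fraction of that algorithm's welfare.

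For item markets with additive costs, a slightly smaller constant is achievable in dominant strategies.

**Theorem 4.** Let the buyers be independent, log-concave, and constrained-additive or XOS. Let the private item costs be additive and arbitrarily correlated. Then sequential posted bundle prices earn at least $\mathrm{GFT}/(e+1)$. The mechanism is dominant-strategy incentive compatible and ex-post individually rational.

Theorems 2–4 extend to heavy tails. For $(-\alpha)$-concave distributions with $0<\alpha<1$, the constant $1/e$ becomes $(1-\alpha)^{1/\alpha}$, which is again tight.

### 1.1 Proof Sketch and Techniques

Fix an assignment of types to options, and let $q_j$ be the probability of option $j$. For $\lambda\in(0,1)$, let $p(\lambda)$ be the prices at which each option $j$ is bought with probability $\lambda q_j$. By duality, the value of the assignment is at most $\int_0^1 q\cdot p(\lambda)\,d\lambda$.

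The key step is that *every coordinate of $p(\lambda)$ is concave in $\ln(1/\lambda)$*. This follows from two facts.

1. The demand for each option is log-concave in the price vector. Averaging two price vectors therefore yields at least the geometric mean of their demands.
2. The options are substitutes. The prices that meet given quotas exactly are therefore the largest prices that meet or exceed them.

Since $\int_0^1\ln(1/\lambda)\,d\lambda=1$, Jensen's inequality bounds the integral by $q\cdot p(1/e)$. So a buyer who participates with probability $1/e$ pays, on average when he participates, the full value of the assignment.

Controlling quantities also handles competition. Conditional on participating, each buyer chooses options with exactly the original frequencies. The other buyers therefore face the environment they expected.

### 1.2 Our Contributions

- We prove a tight, dimension-free bound on profit relative to first-best surplus. It requires neither item independence nor complement-freeness.
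- We introduce quota prices and use them to convert allocation rules into profitable mechanisms.
- We show that item independence gives no guarantee for bounded menus under economies of scale.

Our distributional assumption is incomparable with that of [CZ19], which allows arbitrary marginals. It also does not cover every product of monotone-hazard-rate marginals. Our price lists have one entry per option and can be exponentially long. Theorem 3 is an existence result, and Appendix A gives an algorithm for explicitly listed options.

### 1.3 Two-sided Markets

The method also applies when sellers are strategic and the mechanism is run by a broker. Consider a finite set of possible trades, each involving at most $k$ agents. Each agent has a value for each of his trades, which may be negative, and is additive across trades. The feasible sets of trades are downward-closed. Two-sided markets are the case $k=2$.

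**Theorem 5.** If the agents' value vectors are independent and log-concave, then for every $\varepsilon>0$ there is a Bayesian incentive compatible and interim individually rational mechanism in which the broker earns at least $e^{-k}\,\mathrm{GFT}-\varepsilon$. The constant $e^{-k}$ is tight for every $k$.

### 1.4 Related Work

**Independent items.** Constant-factor revenue guarantees are known for unit-demand, additive, XOS and subadditive buyers [CHK07, BILW14, CZ17, CCW23]. There is also an approximation scheme for one additive buyer [LSX26]. Stronger guarantees hold for independent monotone-hazard-rate values in additive and related settings [BGGM10, CH13]. For correlated items, the bounds of [CO21] degrade with the strength of the correlation.

**Surplus bounds.** The constant $1/e$ and its heavy-tailed analogues are known in one dimension [AR03, DRY15, CR17]. For one buyer with nonnegative values and no costs, some constant follows from Borell's tail bound for seminorms [Bor74]. Example 1(i) shows that a single markup no longer suffices once there are costs.

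Bergemann et al. [BCWWX26] obtain half of the first-best gains from trade in multi-dimensional markets, without log-concavity. Their mechanism is budget balanced, whereas Theorem 5 concerns the amount that the broker keeps.

**Ingredients.** We use several existing ideas.

- Log-concavity of discrete-choice demand is due to Caplin and Nalebuff [CN91].
- The comparison principle is a case of the inverse isotonicity of Berry, Gandhi and Haile [BGH13].
- Recovering prices from market shares by convex duality is standard [GS22].
- Reducing all quantities in proportion goes back to Ramsey [Ram27]. Armstrong and Vickers [AV18] identify demand systems for which it is exactly optimal.
- Section 6.1 combines the surrogate types of [HKM15, BH11] with the idea of selling permits before costs are revealed [CZ19].
- Section 6.2 uses attenuation as in [Ala14] and supporting prices as in [FGL15].
- The multi-scale construction for Theorem 1 is inspired by [HN19].

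To our knowledge, the surplus bound in Lemma 1 and its consequences are new.

## 2 Preliminaries

There are $n$ buyers. Buyer $i$ has a finite set $O_i$ of outcomes, including a null outcome $\varnothing$. His valuation is a random vector $v_i=(v_i(o))_{o\in O_i}$ with $v_i(\varnothing)=0$ and distribution $D_i$. Buyers are independent, risk-neutral and quasilinear. For a constrained-additive buyer we take $O_i$ to be his family of feasible sets, on which his value is linear in the item values.

The seller privately observes a cost function $c:\prod_iO_i\to[0,\infty]$ with $c(\varnothing,\dots,\varnothing)=0$. Infinite cost represents infeasibility. The cost is independent of the valuations, and its distribution is public. To avoid measurability issues, we take that distribution to have finite support. The seller commits to her mechanism, and her profit is the expected payment minus the expected cost. The benchmark is

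$$\mathrm{GFT}=\mathbb E\Big[\max_{o}\Big(\sum_i v_i(o_i)-c(o)\Big)\Big].$$

A mechanism is *Bayesian incentive compatible* (BIC) if truthful reporting maximizes each buyer's utility in expectation over the cost and the other buyers' valuations. It is *interim individually rational* (IR) if this expected utility is nonnegative. The dominant-strategy (DSIC) and ex-post IR versions require these properties for every cost and every report of the others. Ties between utility-maximizing options are broken by the mechanism, possibly at random.

For $I\subseteq[n]$, let $o_I$ be the outcome $o$ with every buyer outside $I$ reassigned to $\varnothing$.

**Definition 1.** A cost $c$ has *no economies of scale across buyers* if for every $o$ with $c(o)<\infty$ there are shares $w_1,\dots,w_n$ such that

$$\sum_iw_i=c(o)\qquad\text{and}\qquad c(o_I)\le\sum_{i\in I}w_i\quad\text{for all }I\subseteq[n].$$

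The condition is vacuous for $n=1$. It holds when $c(o)=\sum_ic_i(o_i)$ on a feasible family that is closed under dropping buyers, for arbitrary functions $c_i$. It also holds when $I\mapsto c(o_I)$ is finite and supermodular for each feasible $o$, with shares $w_i=c(o_{[i]})-c(o_{[i-1]})$.

**Definition 2.** Let $0\le\alpha<1$. A probability measure $\mu$ on $\mathbb R^d$ is *$(-\alpha)$-concave* if for all Borel sets $A,B$ of positive measure and all $\theta\in[0,1]$,

$$\mu(\theta A+(1-\theta)B)\ge\big(\theta\mu(A)^{-\alpha}+(1-\theta)\mu(B)^{-\alpha}\big)^{-1/\alpha}.$$

For $\alpha=0$ the right side is read as $\mu(A)^\theta\mu(B)^{1-\theta}$, and $\mu$ is called *log-concave*.

Every distribution with a log-concave density is log-concave [Pre71]. A multivariate Student distribution with $\nu>1$ degrees of freedom is $(-1/\nu)$-concave. We use the following standard facts [Bor74, Bor75].

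**Fact 1.** Affine images of a $(-\alpha)$-concave measure are $(-\alpha)$-concave. Such a measure has convex support and, since $\alpha<1$, a finite first moment. In dimension one it is either a point mass or atomless.

From now on each $D_i$ is $(-\alpha)$-concave, and we write

$$\rho=(1-\alpha)^{1/\alpha},\qquad\text{with }\rho=1/e\text{ when }\alpha=0.$$

### 2.1 Our Mechanisms

We use three kinds of mechanisms.

- **Price list.** The seller reveals her cost and posts a price for each offered outcome. The buyer takes at most one of them.
- **Permit menu.** Each buyer buys at most one permit from a finite list, knowing neither the cost nor the other buyers' choices. The permit determines a distribution from which the seller draws a surrogate valuation for him. She runs an allocation rule on the surrogates and serves only the permit holders.
- **Sequential price lists.** Buyers arrive in a fixed order. Each faces a price list that depends only on the cost and the set of unsold items.

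## 3 Paper Organization

Section 4 proves the pricing lemma behind all of our positive results. Section 5 treats a single buyer and proves Theorems 2 and 1. Section 6 treats multiple agents and proves Theorems 3, 4 and 5. Appendix A discusses computation.

## 4 Quota Prices

Consider options $1,\dots,N$ with random values $X=(X_1,\dots,X_N)$, together with a null option $0$ that has $X_0=0$ and price $p_0=0$. A *target* is a random option $J\in\{0,\dots,N\}$, jointly distributed with $X$ in any way. Write

$$q_j=\Pr[J=j]\quad(j\ge1),\qquad V=\mathbb E[X_J].$$

**Lemma 1 (Quota prices).** Let $X$ be $(-\alpha)$-concave, let $J$ be a target, and let $0<\lambda\le\rho$. Offer only the options with $q_j>0$. There are prices $p_j$ and a utility-maximizing choice rule such that

1. each option $j\ge1$ is bought with probability exactly $\lambda q_j$, and
2. $\sum_jq_jp_j\ge V$.

In particular, the expected payment is at least $\lambda V$.

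### 4.1 Prices with Prescribed Demands

Discard the options with $q_j=0$. We first remove ties.

Call two options equivalent if their values differ by an almost surely constant amount. Pick a representative of each class, with $0$ representing its own class. Write $X_j=X_{r(j)}+b_j$, where $r(j)$ is the representative of $j$.

Suppose the lemma holds for the representatives with target $r(J)$. Set $p_j=p_{r(j)}+b_j$, so that the buyer is indifferent within each class.

- Split the demand for each non-null class among its members in proportion to $q_j$.
- Assign some of the non-buyers at random to the options equivalent to $0$, meeting their quotas. There are enough non-buyers because $\lambda\sum_jq_j<1$.

Both sides of conclusion 2 change by $\sum_jq_jb_j$, so the lemma holds for all options.

We may therefore assume that $N\ge1$ and that no two options are equivalent. By Fact 1, ties then have probability zero at every price vector. Let $d_j(p)$ be the probability that option $j$ is bought at prices $p\in\mathbb R^N$, and define

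$$G(p)=\mathbb E\Big[\max_{0\le j\le N}(X_j-p_j)\Big],\qquad \Phi_\lambda(p)=G(p)+\lambda\,q\cdot p .$$

The function $G$ is nonnegative, convex and differentiable, with $\nab G=-d$.

**Lemma 2.** For every $\lambda\in(0,1)$, the function $\Phi_\lambda$ has a minimizer $p(\lambda)$, and $d(p(\lambda))=\lambda q$.

*Proof.* Let $M=\max(0,\max_j(-p_j))$ and $C=\max_j|\mathbb EX_j|$. Then $G(p)\ge M-C$. Since $\sum_jq_j\le1$, we also have $q\cdot p\ge\sum_jq_jp_j^+-M$. Therefore

$$\Phi_\lambda(p)\ge(1-\lambda)M+\lambda\sum_jq_jp_j^+-C,$$

which tends to infinity with $\|p\|$. So a minimizer exists, and the gradient $\lambda q-d$ vanishes there. ∎

**Lemma 3 (Comparison).** If $d(p')\ge\lambda q$ coordinatewise, then $p'\le p(\lambda)$ coordinatewise.

*Proof.* Write $p=p(\lambda)$, and suppose that $I=\{j:p'_j>p_j\}$ is nonempty. Let $\delta=\min_{j\in I}(p_j'-p_j)>0$ and

$$\Delta_p(x)=\max_{j\in I}(x_j-p_j)-\max_{j\in\{0,\dots,N\}\setminus I}(x_j-p_j).$$

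Up to ties, the buyer chooses from $I$ at prices $p$ exactly when $\Delta_p(X)>0$. Moreover, $\Delta_{p'}\le\Delta_p-\delta$.

At prices $p$, both the set $I$ and the null option are chosen with positive probability. The continuous function $\Delta_p$ therefore takes both signs on the support of $X$. The support is convex, so it meets the open set $\{0<\Delta_p<\delta\}$, which consequently has positive probability. Hence

$$\sum_{j\in I}d_j(p')\le\Pr[\Delta_p(X)>\delta]<\Pr[\Delta_p(X)>0]=\lambda\sum_{j\in I}q_j,$$

a contradiction. ∎

In particular, $p(\lambda)$ is unique.

### 4.2 Concavity of the Prices

Let $\psi(\lambda)=(\lambda^{-\alpha}-1)/\alpha$, with $\psi(\lambda)=\ln(1/\lambda)$ when $\alpha=0$. This is a decreasing bijection from $(0,1)$ to $(0,\infty)$, and

$$\int_0^1\psi(\lambda)\,d\lambda=\frac1{1-\alpha}=\psi(\rho).\tag{1}$$

**Lemma 4.** Every coordinate of $p(\lambda)$ is a concave function of $\psi(\lambda)$.

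*Proof.* Let $\mu$ be the law of $X$, and consider the convex cone

$$K_j=\{x\in\mathbb R^N:x_j\ge0,\ x_j\ge x_k\text{ for all }k\}.$$

Then $d_j(p)=\mu(p+K_j)$.

Suppose $\psi(\lambda)=\theta\psi(\lambda_1)+(1-\theta)\psi(\lambda_2)$. Equivalently, $\lambda$ is the mean of $\lambda_1$ and $\lambda_2$ that appears in Definition 2. Put $\bar p=\theta p(\lambda_1)+(1-\theta)p(\lambda_2)$. By convexity of $K_j$,

$$\theta\big(p(\lambda_1)+K_j\big)+(1-\theta)\big(p(\lambda_2)+K_j\big)=\bar p+K_j .$$

The two sets being averaged have measures $\lambda_1q_j$ and $\lambda_2q_j$. The mean in Definition 2 is homogeneous, so $d_j(\bar p)\ge\lambda q_j$ for every $j$. Lemma 3 now gives $\bar p\le p(\lambda)$. ∎

### 4.3 Bounding the Target Value

*Proof of Lemma 1.* Define

$$f(\lambda)=\min_p\Phi_\lambda(p),\qquad P(\lambda)=q\cdot p(\lambda).$$

As a minimum of affine functions of $\lambda$, the function $f$ is concave, and $P(\lambda)$ is a supergradient at $\lambda$. Hence $P$ is nonincreasing, and $f(b)-f(a)=\int_a^bP$ for $0<a<b<1$.

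We bound $f$ near both endpoints.

- For any $p$ and any $b<1$, we have $G(p)\ge bG(p)\ge b\,\mathbb E[X_J-p_J]=bV-b\,q\cdot p$. Thus $f(b)\ge bV$.
- For any fixed $p$, we have $\limsup_{a\to0}f(a)\le G(p)$. Since $X$ is integrable, $G(p)\to0$ as all prices tend to infinity. Thus $\limsup_{a\to0}f(a)\le0$.

By Lemma 4, $P$ is concave in $\psi$. So there is a number $\kappa$ such that

$$P(\lambda)\le P(\rho)+\kappa\big(\psi(\lambda)-\psi(\rho)\big)\qquad\text{for all }\lambda\in(0,1).$$

Combining these bounds,

$$bV\le f(a)+\int_a^b\Big[P(\rho)+\kappa\big(\psi(\lambda)-\psi(\rho)\big)\Big]d\lambda .$$

Let $a\to0$ and $b\to1$. By (1), the term involving $\kappa$ vanishes, so $V\le P(\rho)$. Since $P$ is nonincreasing, $V\le P(\lambda)$ for every $\lambda\le\rho$. The prices $p(\lambda)$ satisfy both conclusions. ∎

## 5 Warm-up: A Single Buyer

### 5.1 The Tight Guarantee

*Proof of Theorem 2.* Fix the cost $c$. The options are the non-null outcomes of finite cost, with net values $X_o=v(o)-c(o)$. By Fact 1, $X$ is $(-\alpha)$-concave.

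Let the target be an efficient outcome, so that $V$ is the expected first-best surplus given $c$. Apply Lemma 1 with $\lambda=\rho$, and post the price $c(o)+p_o$ for each offered outcome $o$. The buyer's utility from $o$ is $X_o-p_o$, and the seller's profit from it is $p_o$. Her expected profit is therefore at least $\rho V$. Averaging over $c$ gives $\rho\cdot\mathrm{GFT}$.

For tightness, take one item of zero cost with $\Pr[v>y]=(1+\alpha y)^{-1/\alpha}$ for $y\ge0$, read as $e^{-y}$ when $\alpha=0$. This distribution is $(-\alpha)$-concave and has mean $1/(1-\alpha)$. A posted price is optimal [Mye81]. The best price is $1/(1-\alpha)$, and it sells with probability $\rho$. ∎

### 5.2 Independence Is Not Enough

*Proof of Theorem 1.* Fix an integer $K\ge6L/\varepsilon$, and set $F=4^K$ and $\delta=2^{-K}/K^2$. The two values are independent. For $k,l\in[K]$,

$$\Pr[v_1=4^k]\propto(\delta/2)^k,\qquad\Pr[v_2=F-4^l+2^l]\propto\delta^{-l}.$$

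Thus type $(k,l)$ has probability $\delta^{k-l}2^{-k}/Z$ for a normalizing constant $Z$. Its first-best surplus is

$$W=(v_1+v_2-F)^+=(4^k-4^l+2^l)^+.$$

There are three cases.

- If $k<l$, then $W=0$.
- If $k=l$, then $W=2^k$, and the type has probability $2^{-k}/Z$.
- If $k>l$, then $W\le4^k$. Together these types contribute at most $K^2\delta2^K/Z=1/Z$ to $\mathbb E[W]$.

*Small menus.* Consider a lottery whose price exceeds its expected cost by $\pi>0$. It is bought only when $W\ge\pi$, so it earns at most

$$\pi\Pr[W\ge\pi]\le\frac{\pi}{Z}\sum_{k:\,2^k\ge\pi}2^{-k}+\frac1Z\le\frac3Z .$$

A menu of $L$ lotteries therefore earns at most $3L/Z$.

*A large menu.* For each $j\in[K]$, offer item 2 for sure and item 1 with probability $1-2^{-j-1}$, at price $F+2^{j-1}$. The utility of type $(k,k)$ for this lottery is

$$2^k-4^k2^{-j-1}-2^{j-1}=-2^{-j-1}(2^k-2^j)^2 .$$

Lottery $k$ is thus utility-maximizing for type $(k,k)$, and it yields profit $2^{k-1}$. Every lottery is priced above its cost, so the other types contribute a nonnegative amount. The optimal profit is at least $\sum_k2^{-k}2^{k-1}/Z=K/(2Z)$.

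The ratio between the two profits is at most $6L/K\le\varepsilon$. ∎

With two items and a known cost, a deterministic mechanism has at most three non-null options. The theorem therefore rules out all deterministic mechanisms and all mixtures of them.

## 6 Multiple Buyers

### 6.1 Permit Menus

*Proof of Theorem 3.* Let $A(v,c)$ be an allocation rule with finite expected cost. It may be randomized, and it need not be incentive compatible. Its expected surplus is

$$\mathrm{Sur}(A)=\mathbb E\Big[\sum_iv_i(A_i(v,c))-c(A(v,c))\Big].$$

For an efficient rule this equals GFT.

*The permits.* Let $x_i(v_i)$ be the distribution of buyer $i$'s outcome under $A$ when his valuation is $v_i$, averaged over the cost and the other valuations. Partition the simplex of distributions on $O_i$ into finitely many cells of $\ell_1$-diameter at most $\delta$. Let $J_i$ be the cell that contains $x_i(v_i)$. For each cell $j$ of positive probability, define

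$$q_{ij}=\Pr[J_i=j],\qquad\bar x_{ij}=\mathbb E[x_i(v_i)\mid J_i=j],\qquad X_{ij}=\langle v_i,\bar x_{ij}\rangle .$$

The vector $(X_{ij})_j$ is a linear image of $v_i$, so it is $(-\alpha)$-concave. The target $J_i$ has value

$$V_i=\mathbb E[X_{iJ_i}]\ge\mathbb E[v_i(A_i(v,c))]-\delta\,\mathbb E\|v_i\|_\infty.\tag{2}$$

Let $p_{ij}$ be the prices given by Lemma 1 with $\lambda=\rho$.

*The mechanism.*

1. Each buyer $i$ either buys one permit $j$ at price $p_{ij}$ or buys nothing. Let $I$ be the set of permit holders.
2. The seller independently draws a surrogate $s_i$ for each buyer. If buyer $i$ holds permit $j$, she draws it from $D_i$ conditioned on $J_i=j$. Otherwise she draws it from $D_i$.
3. She computes $o=A(s,c)$ and implements $o_I$.

In the direct version, buyers report valuations and the mechanism applies the choice rule of Lemma 1 on their behalf.

*The distribution of surrogates.* Suppose buyer $i$ follows that choice rule. He buys permit $j$ with probability $\rho q_{ij}$. So he belongs to $I$ with probability $\rho$, and conditional on that event $s_i\sim D_i$. Conditional on $i\notin I$, we also have $s_i\sim D_i$.

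Consequently, when all buyers follow their rules, $s$ has the prior distribution. The set $I$ contains each buyer independently with probability $\rho$, and it is independent of $(s,c)$.

*Incentives.* When the others follow their rules, their surrogates have the prior distribution. Permit $j$ then gives buyer $i$ exactly the lottery $\bar x_{ij}$, for an expected utility of $X_{ij}-p_{ij}$. Buying nothing gives utility zero. His choice rule maximizes over these alternatives, so the mechanism is BIC and interim IR.

*Profit.* By Lemma 1, the expected revenue is at least $\rho\sum_iV_i$. Since $I$ is independent of $(o,c)$, Definition 1 gives

$$\mathbb E[c(o_I)\mid o,c]\le\sum_i\rho\,w_i=\rho\,c(o).$$

In particular, $o_I$ is feasible. Together with (2), this shows that the profit is at least

$$\rho\,\mathrm{Sur}(A)-\delta\sum_i\mathbb E\|v_i\|_\infty .$$

Taking $\delta$ small completes the proof. ∎

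**Superadditive costs.** Suppose only that $c(o_I)+c(o_{I'})\le c(o_{I\cup I'})$ for disjoint sets $I,I'$. Splitting the buyers at random into three groups shows that a random set of density $1/3$ has expected cost at most $c(o)/3$. Since $1/3<1/e$, the same proof with $\lambda=1/3$ gives $\mathrm{GFT}/3-\varepsilon$ for log-concave buyers.

**Some condition on costs is necessary.** Let $n$ buyers have standard exponential values for a service that costs $n$ if anyone is served. Then $\mathrm{GFT}=\Theta(\sqrt n)$. By Myerson's payment identity [Mye81], the profit is at most

$$\mathbb E\Big[\Big(\sum_i(v_i-1)^+-n\Big)^+\Big].$$

This is exponentially small in $n$, because $\mathbb E[(v_i-1)^+]=1/e$.

### 6.2 Sequential Price Lists

There are now $m$ items, with one copy of each, and $c(S)=\sum_{j\in S}c_j$. Each $O_i$ is a downward-closed family of bundles, and each valuation is XOS on it. That is, every $S\in O_i$ has supporting prices $(a_j)_{j\in S}$ with

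$$\sum_{j\in S}a_j=v_i(S),\qquad\sum_{j\in T}a_j\le v_i(T)\quad\text{for all }T\subseteq S.$$

Constrained-additive buyers are a special case.

*Proof of Theorem 4.* Fix the cost vector. Let $(S_i^*(v))_i$ be an efficient allocation, with supporting prices $a_{ij}(v)$. Put

$$y_{ij}=\Pr[j\in S_i^*(v)],\qquad\gamma=\frac1{1+\rho}.$$

Then $\sum_iy_{ij}\le1$ for every item $j$.

Let $U_i$ be the set of unsold items when buyer $i$ arrives, and let $r_{ij}=\Pr[j\in U_i]$. We define the price lists inductively, maintaining $r_{ij}\ge\gamma$. Initially $r_{1j}=1$.

*The price list for buyer $i$.* Let $\tilde v_{-i}$ be a fresh sample of the other valuations. Let $Z_i$ contain each item $j$ independently with probability $\gamma/r_{ij}$. Conditional on $U_i$, use the target

$$J_i=S_i^*(v_i,\tilde v_{-i})\cap U_i\cap Z_i .$$

The set $U_i$ is independent of $v_i$. We can therefore apply Lemma 1, with $\lambda=\rho$, to the net values $X_S=v_i(S)-c(S)$. Post the price $c(S)+p_S$ for each offered bundle $S$.

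These prices do not depend on buyer $i$'s report, and he takes a favorite option. The mechanism is thus DSIC and ex-post IR.

*Availability.* The set $U_i\cap Z_i$ is independent of $(v_i,\tilde v_{-i})$, and it contains each item with probability exactly $\gamma$. By Lemma 1, buyer $i$ buys item $j$ with probability

$$\rho\Pr[j\in J_i]=\rho\gamma y_{ij}.$$

Hence $r_{i+1,j}=1-\rho\gamma\sum_{i'\le i}y_{i'j}\ge1-\rho\gamma=\gamma$, which completes the induction.

*Profit.* By Lemma 1 and the supporting prices, the profit from buyer $i$ is at least

$$\rho\,\mathbb E[v_i(J_i)-c(J_i)]\ \ge\ \rho\,\mathbb E\Big[\sum_{j\in J_i}\big(a_{ij}(v_i,\tilde v_{-i})-c_j\big)\Big]\ =\ \rho\gamma\,\mathbb E[v_i(S_i^*)-c(S_i^*)].$$

Summing over buyers and averaging over costs gives $\frac{\rho}{1+\rho}\mathrm{GFT}$. For $\rho=1/e$ this is $\mathrm{GFT}/(e+1)$. ∎

For unit-demand buyers every offered bundle is a single item, so this is a sequential item pricing.

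### 6.3 Brokers

*Proof of Theorem 5.* Write $|\tau|$ for the number of agents in trade $\tau$. Let $A$ be an efficient rule, and let $x_i(v_i)$ be the vector of interim probabilities of agent $i$'s trades under $A$.

As in Section 6.1, partition these vectors into finitely many small cells, and define $J_i$, $q_{ij}$ and $\bar x_{ij}$. For a fine enough partition,

$$\sum_i\mathbb E\langle v_i,\bar x_{iJ_i}\rangle\ge\mathrm{GFT}-\varepsilon .$$

Price the permits using Lemma 1, with $\lambda=\rho$, target $J_i$, and values

$$X_{ij}=\rho^{k-1}\langle v_i,\bar x_{ij}\rangle .$$

Prices may be negative, since sellers must be paid.

Draw surrogates $s$ as before. Execute a trade $\tau\in A(s)$ if all of its agents hold permits and an independent coin of bias $\rho^{k-|\tau|}$ comes up heads. The executed set is feasible by downward closure.

Consider an agent $i$ who holds permit $j$ while the others follow their choice rules. Each other agent holds a permit with probability $\rho$, independently of the surrogates. So each trade $\tau$ of agent $i$ is executed with probability

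$$\rho^{|\tau|-1}\rho^{k-|\tau|}\,\bar x_{ij}(\tau)=\rho^{k-1}\bar x_{ij}(\tau).$$

His expected value for the permit is therefore $X_{ij}$, and the mechanism is BIC and interim IR. By Lemma 1, the broker collects at least

$$\rho\sum_i\mathbb E[X_{iJ_i}]\ge\rho^k(\mathrm{GFT}-\varepsilon).$$

For tightness, take a single trade among $k$ agents with values $E_i-F/k$, where the $E_i$ are independent standard exponentials. Let

$$g(y)=\mathbb E\Big[\Big(\sum_iE_i-y\Big)^+\Big].$$

Then $\mathrm{GFT}=g(F)$. Each agent's virtual value is his value minus one, so the broker earns at most $g(F+k)$ [Mye81]. Since $g(y)\sim y^{k-1}e^{-y}/(k-1)!$ as $y\to\infty$, the ratio $g(F+k)/g(F)$ tends to $e^{-k}$. ∎

## Appendix A. Computing the Prices

Quota prices minimize a convex function, and an approximate minimizer suffices.

**Proposition 1.** In the setting of Lemma 1, suppose that $|X_j|\le B$ for all $j$, that $V\ge0$, and that we can sample $(X,J)$. For $\varepsilon\in(0,1)$, using $O(N/\varepsilon^4)$ samples and $\mathrm{poly}(N,1/\varepsilon)$ arithmetic operations, we can compute prices whose expected payment is at least $\rho V-4\varepsilon B$. The expectation includes the samples, and the bound holds under any tie-breaking rule.

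*Proof.* Let $\lambda=(1-\varepsilon)\rho$, and define $G$, $\Phi_\lambda$ and $f$ on all $N$ options as in Section 4. Let $p$ and $J'$ be the prices and the choice given by Lemma 1 for $\lambda$, with unoffered options priced at $B$.

For every $p'$,

$$\Phi_\lambda(p')\ge\mathbb E[X_{J'}-p'_{J'}]+\lambda\,q\cdot p'=\mathbb E[X_{J'}],$$

with equality at $p'=p$. So $p$ minimizes $\Phi_\lambda$, and $f(\lambda)=\mathbb E[X_{J'}]$. Each offered option and the null option are chosen with positive probability, so $p\in[-B,B]^N$.

One sample gives an unbiased subgradient of $\Phi_\lambda$ with norm at most $2$. Averaged projected stochastic gradient descent on $[-B,B]^N$ therefore finds, in $O(N/\varepsilon^4)$ steps, a vector $\hat p$ whose error $\Delta=\Phi_\lambda(\hat p)-f(\lambda)$ has expectation at most $\varepsilon^2B$.

Next we bound $q\cdot\hat p$. The prices given by Lemma 1 for $\rho$ likewise minimize $\Phi_\rho$, and their inner product with $q$ is at least $V$. Evaluating $\Phi_\lambda$ at those prices, and $\Phi_\rho$ at $\hat p$, gives

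$$f(\lambda)+\varepsilon\rho V\le f(\rho)\le f(\lambda)+\Delta+\varepsilon\rho\,q\cdot\hat p .$$

Thus $q\cdot\hat p\ge V-\Delta/(\varepsilon\rho)$.

We post the prices $(1-\varepsilon)\hat p$ and use the standard discounting argument (see [CHK07]). Let

$$R=\max_j(X_j-\hat p_j)-(X_{J'}-\hat p_{J'}),$$

so that $\mathbb E[R]=\Delta$ conditional on $\hat p$. If the buyer chooses $\hat J$ at the discounted prices, then

$$X_{\hat J}-(1-\varepsilon)\hat p_{\hat J}\ge X_{J'}-(1-\varepsilon)\hat p_{J'},\qquad X_{\hat J}-\hat p_{\hat J}\le X_{J'}-\hat p_{J'}+R .$$

Subtracting gives $\hat p_{\hat J}\ge\hat p_{J'}-R/\varepsilon$. The expected payment given $\hat p$ is therefore at least

$$(1-\varepsilon)\big(\lambda\,q\cdot\hat p-\Delta/\varepsilon\big)\ge(1-\varepsilon)^2\rho V-2\Delta/\varepsilon .$$

Taking expectations and using $V\le B$ proves the claim. ∎
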